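\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Refractors in birefringent media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the far field refractor problem for crystals, in which each incident ray splits in two. A single interface transmitting both rays can produce only a nowhere dense set of energy patterns. Under physical constraints on the media and the directions, every pattern is produced exactly by a crystal lens with two faces and arbitrarily small thickness. For narrow targets, one lens can also give the two polarizations two different, arbitrarily prescribed patterns. The results cover uniaxial and biaxial crystals and allow for loss of energy.
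\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When light enters a crystal, each ray generally splits into two rays with different polarizations and directions. This is birefringence. It occurs because the Fresnel surface, which lists the plane waves that the material can carry, has two sheets; see \cite[Chapter XV]{BW}. The far field refractor problem asks for an optical surface that redistributes the light of a point source according to a given measure on the set of directions. Guti\'errez, Huang and Mawi \cite{GHM} solved it for anisotropic media whose wave fronts are given by a norm. In Maxwell's theory they apply this to materials whose permeability is a multiple of the permittivity, so that the two sheets coincide. They single out birefringence as the difficulty with other anisotropic materials, and crystals remain outside their theory.

Our goal is to solve the problem when both rays are present. The source is at the origin in a medium $I$ and emits with an integrable intensity in a set of directions $\Omega_1$. The light enters a crystal $II$, travels there in two modes $a$ and $b$, and leaves into a medium $III$. Let $\mathcal M_a$ and $\mathcal M_b$ be the far field distributions of the energy carried by the two modes. We prove the following.
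\begin{enumerate}
\item \emph{One interface is not enough.} Suppose that only the entrance face is designed and that it transmits a fixed positive fraction of the energy into each mode. Then the attainable patterns form a nowhere dense set. No discrete measure is attainable, even as a limit (Theorem \ref{thm:one}).
\item \emph{Two faces are enough.} Suppose that the indices of the crystal lie between those of $I$ and $III$, and that the directions involved avoid conical refraction and satisfy a transversality condition. Then for every probability measure $\mu$ there is a lens with
\[
\mathcal M_a+\mathcal M_b=\lambda\,\mu ,
\]
where $\lambda$ is the total transmitted energy. Its central thickness can be any positive number (Theorem \ref{thm:total}). Neither the birefringence nor the apertures are treated as small parameters; see Corollary \ref{cor:wide} for explicit angles.
\item \emph{The polarizations can be controlled independently.} For any two probability measures $\mu_a,\mu_b$ on a sufficiently narrow target there is one lens with $\mathcal M_a=\lambda_a\mu_a$ and $\mathcal M_b=\lambda_b\mu_b$ (Theorem \ref{thm:separate}). The same theorem gives doublets with prescribed patterns in two colors (Remark \ref{rmk:examples}).
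\end{enumerate}

The main difficulty is that two rays entering at one point leave at different points, while two rays leaving at one point have entered at different points. The equations for the two faces are therefore coupled nonlocally, and a crease needed for one mode also acts on the other. We overcome this by looking for \emph{convex} phase functions inside the crystal. With the right assignment of roles to the modes, convexity passes from mode $a$ to mode $b$ across the entrance face, and back from $b$ to $a$ across the exit face (Lemma \ref{lm:transfer}). Rays of a convex phase do not cross, so a fixed point of this cycle is a lens in the sense of actual ray tracing.

There are two ways of evading the difficulty: to collimate the beam along the optic axis of a uniaxial crystal, where the modes merge, or to make the crystal so thick that the two beams separate. We use neither. In (2) every ray is split, and the lens can be so thin that the two beams almost coincide on the exit face. Our faces are Lipschitz, like the refractors in \cite{GHM}. We do not prove uniqueness or further regularity.

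The closest earlier results are the following. For one mode, the refractor problem is solved in \cite{GH09,GH14} for isotropic media and in \cite{GM} with loss of energy; reflectors for norms are treated in \cite{CH}. That two surfaces can couple two pairs of \emph{given} wave fronts, by passing alternately from one wave to the other, is the principle of the simultaneous multiple surface method of optical design \cite{MG,Be}. Our cycle follows that principle. Functional equations of this kind are used in \cite{FM}, and in \cite{GS,AM} to construct lenses that collimate two colors. These works do not prescribe the distribution of energy. Media with variable index that recombine the two polarizations are designed in \cite{DTL}. Convex phases are Hopf's solutions of first order equations \cite{Ho}, and we balance the energy with the price adjustment device of Arrow and Debreu \cite{AD}. We know of no earlier existence theorem that prescribes the energy of both rays.

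Section \ref{sec:prelim} collects facts on norms and convex waves. Section \ref{sec:snell} contains Snell's law and the physical constraints. The obstruction for one interface is proved in Section \ref{sec:one}. Section \ref{sec:surfaces} studies surfaces that refract two waves at once, and Section \ref{sec:problem} uses them to prove the existence theorems. Section \ref{sec:crystals} applies these to crystals, and Section \ref{sec:ot} explains the relation with optimal mass transport.

\section{Preliminaries on norms and convex waves}\label{sec:prelim}

Let $n\ge2$. For a norm $N$ on $\R^n$ we denote by $N^*$ the dual norm and by $\Sigma,\Sigma^*$ the two unit spheres. Points of $\Sigma$ are ray directions, and points of $\Sigma^*$ are called \emph{momenta}. A momentum $q$ is \emph{regular} if $N^*$ is differentiable at $q$. In that case $m(q)=\nabla N^*(q)\in\Sigma$ is the direction of the ray with momentum $q$. By convexity and homogeneity, $m$ is continuous on the set of regular momenta, and
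\begin{equation}\label{eq:dual}
m(q)\cdot q=1,\qquad m(q)\cdot q'\le N^*(q')\quad\text{for all }q'\in\R^n .
\end{equation}
If $q'$ is another regular momentum and $m(q)\cdot q'=1$, then $m(q)$ is a subgradient of $N^*$ at $q'$, so $m(q')=m(q)$. If $\Sigma$ is $C^1$ and strictly convex, then so is $\Sigma^*$, and $\nabla N:\Sigma\to\Sigma^*$ is a homeomorphism with inverse $m$; see \cite[Section 2]{GHM}.

Let $Q\subset\Sigma^*$ be compact and $\alpha\in C(Q)$. The functions
\[
\max_{q\in Q}\,\bigl(q\cdot X-\alpha(q)\bigr),\qquad \min_{q\in Q}\,\bigl(q\cdot X+\alpha(q)\bigr),\qquad X\in\R^n,
\]
are called a \emph{convex wave} and a \emph{concave wave} with momenta in $Q$. A momentum is \emph{active} at $X$ if it attains the maximum, respectively the minimum.

\begin{lemma}\label{lm:waves}
Let $W$ be a convex or concave wave with momenta in $Q$.
\begin{enumerate}
\item[(a)] For all $X,X'$ there is $\bar q\in\conv Q$ with $W(X)-W(X')=\bar q\cdot(X-X')$.
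\item[(b)] Let $W$ be convex and let $Q$ consist of regular momenta. Suppose that $q$ is active at $X$, and let $Y=X+t\,m(q)$ with $t>0$. Then $W(Y)=W(X)+t$, the momentum $q$ is active at $Y$, and $m(q')=m(q)$ for every $q'$ active at $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q,q'$ are active at $X,X'$, then $W(X)-W(X')$ lies between $q\cdot(X-X')$ and $q'\cdot(X-X')$. This gives (a). In (b), the affine function with slope $q'\in Q$ increases from $X$ to $Y$ by $t\,q'\cdot m(q)\le t$, with equality for $q'=q$. Hence $q$ remains active, and $q'$ can be active at $Y$ only if $q'\cdot m(q)=1$.
\end{proof}

Let $K\subset\R^n$ be compact and $G\in C(K)$. The \emph{$Q$-envelope of $G$ on $K$} is the convex wave $W$ given by
\begin{equation}\label{eq:envelope}
\alpha(q)=\max_{X\in K}\,\bigl(q\cdot X-G(X)\bigr),\qquad q\in Q .
\end{equation}
This $\alpha$ has Lipschitz constant at most $\max_K|X|$. We have $W\le G$ on $K$, with equality at every $X\in K$ for which some $q\in Q$ satisfies
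\begin{equation}\label{eq:support}
G(Z)\ge G(X)+q\cdot(Z-X)\qquad\text{for all }Z\in K .
\end{equation}

\section{Snell's law for two modes}\label{sec:snell}

Medium $I$ is described by a norm $N_1$. Medium $II$ is described by two norms $N_{2a},N_{2b}$, one for each mode. In medium $III$, light of mode $j\in\{a,b\}$ propagates according to a norm $N_{3j}$. In the main example $N_{3a}=N_{3b}$, and we then write $N_3$; we allow two norms in order to include light of two colors. The unit spheres of $N_1,N_{3a},N_{3b}$ are assumed $C^1$ and strictly convex. We put $p_1=\nabla N_1$ and $m_j=\nabla N_{2j}^*$.

We apply the Snell law of \cite[Section 3]{GHM} to each mode. Suppose that a ray with momentum $q$ and direction $e$ strikes a surface at a point with normal $\nu$, where $e\cdot\nu>0$. If the mode on the other side has norm $N$, the refracted ray has the regular momentum $q'\in\Sigma^*$ such that
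\begin{equation}\label{eq:snell}
q'-q\parallel\nu,\qquad m(q')\cdot\nu>0 .
\end{equation}
There is at most one such $q'$, because the convex function $s\mapsto N^*(q+s\nu)$ takes the value $1$ with positive derivative at most once. A ray entering $II$ produces one refracted ray in each mode.

\subsection{Physical constraints}
We are given nonempty compact sets of directions $\Omega_1\subset\Sigma_1$ for the source and $\Omega_j\subset\Sigma_{3j}$ for the targets. Their momenta are
\[
P_1=p_1(\Omega_1),\qquad P_j=\nabla N_{3j}(\Omega_j),\quad j=a,b .
\]
We also fix nonempty compact sets $Q_j\subset\Sigma_{2j}^*$ of regular momenta, to be used inside the lens. The set of all ray directions is
\[
\mathcal E=\Omega_1\cup m_a(Q_a)\cup m_b(Q_b)\cup\Omega_a\cup\Omega_b .
\]
By \eqref{eq:snell}, the normals of the faces are differences of momenta. Our first condition says that rays cross the faces transversally. It plays the role of the constraints in \cite[Section 3.1]{GHM}, which exclude total reflection.
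\begin{enumerate}
\item[(C1)] There are signs $\sigma_1,\sigma_2\in\{1,-1\}$ and $c_0>0$ such that $e\cdot\nu\ge c_0$ for all $e\in\mathcal E$ and all $\nu$ in
\[
\mathcal N=\sigma_1(Q_a-P_1)\cup\sigma_2(P_b-Q_b).
\]
\end{enumerate}
The remaining conditions say that a face which is suitable for one mode keeps the other mode within its allowed set. We will use (C2) together with one of (C3) and (C4).
\begin{enumerate}
\item[(C2)] For all $p\in P_1$ and $q\in Q_a$, the segment $[p,q]$ meets $Q_b$.
\item[(C3)] $N_{3a}=N_{3b}$, $P_a=P_b=:P_3$, and for all $p\in P_3$ and $q\in Q_b$ the segment $[p,q]$ meets $Q_a$.
\item[(C4)] For all $p\in P_a$, $p'\in P_b$ and $q\in Q_b$, the half line $\{p+\theta(q-p'):\theta\ge0\}$ meets $Q_a$.
\end{enumerate}

\begin{definition}\label{def:nested}
The media are \emph{nested} if $N_{3a}=N_{3b}=N_3$, $\Omega_a=\Omega_b=:\Omega_3$, and there is a compact convex set $\mathcal K\supset P_1\cup P_3$ such that $Q_j=\mathcal K\cap\Sigma_{2j}^*$ and
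\begin{equation}\label{eq:nested}
N_1^*<N_{2b}^*<N_{2a}^*<N_3^*\quad\text{on }\mathcal K,
\end{equation}
or all three inequalities are reversed on $\mathcal K$.
\end{definition}

\begin{lemma}\label{lm:nested}
Nested media satisfy {\rm(C2)} and {\rm(C3)}. If $p_0\in P_3$ is an interior point of $\mathcal K$, then {\rm(C4)} holds when $P_a,P_b$ are replaced by compact subsets of $P_3$ lying close enough to $p_0$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:nested}; the other case is the same with reversed inequalities. We have $N_{2b}^*>1$ on $P_1$ and $N_{2b}^*<1$ on $Q_a$. Also $N_{2a}^*<1$ on $P_3$ and $N_{2a}^*>1$ on $Q_b$. Since $\mathcal K$ is convex, (C2) and (C3) follow.

By compactness there is $\bar\theta\in(0,1)$ with $N_{2a}^*(p_0+\bar\theta(q-p_0))>1$ for all $q\in Q_b$. If $p,p'\in P_3$ are close to $p_0$, then $N_{2a}^*(p+\bar\theta(q-p'))>1$ as well. So $p+\theta(q-p')\in\Sigma_{2a}^*$ for some $\theta\in(0,\bar\theta)$. This point equals $\theta q+(1-\theta)\tilde p$, where $\tilde p=p'+(p-p')/(1-\theta)$ is close to $p_0$. Hence it lies in $\mathcal K$.
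\end{proof}

\section{The obstruction for a single interface}\label{sec:one}

In this section only, we consider one interface between $I$ and $II$. We do not assume (C1)--(C4). Let $Q_a$ and $Q_b$ be disjoint. Suppose that the final direction of a ray with momentum $q\in Q_j$ is $\Theta_j(q)$, where $\Theta_j$ is a continuous one-to-one map into a compact set of directions $\Omega$. For example, $\Theta_j=m_j$ if the far field is observed inside the crystal, as in \cite{GHM}. It may also be the direction after a plane exit face.

Fix $f\ge0$ with $\int_{\Omega_1}f\,dx=1$, where $dx$ is surface measure, and fix $t_0\in(0,1]$. Consider all interfaces that split almost every ray $x\in\Omega_1$ into two rays with momenta $q_j(x)\in Q_j$, carrying fractions $t_j(x)\in[t_0,1]$ of its energy. The functions $q_j,t_j$ are only assumed measurable. Let $\mathcal A$ be the set of the resulting patterns
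\[
\sum_{j=a,b}(\Theta_j\circ q_j)_\#(t_jf\,dx),
\]
normalized to have mass one.

\begin{theorem}\label{thm:one}
No measure in the weak closure of $\mathcal A$ is concentrated on a countable set. In particular, $\mathcal A$ is nowhere dense among the probability measures on $\Omega$.
\end{theorem}

\begin{proof}
Let $\mu_k\in\mathcal A$ converge weakly to $\mu$. Let $\pi_k$ be the image of $f\,dx$ under the map $x\mapsto(x,q_a(x),q_b(x))$ of the $k$th interface. By \eqref{eq:snell}, $\pi_k$ is supported in the compact set
\[
\{(x,q_a,q_b)\in\Omega_1\times Q_a\times Q_b:\ p_1(x),\,q_a,\,q_b\text{ are collinear}\}.
\]
The image of $\pi_k$ under $(x,q_a,q_b)\mapsto\Theta_j(q_j)$ is at most $2\mu_k/t_0$. A subsequential limit $\pi$ is supported in the same set, has first marginal $f\,dx$, and has images at most $2\mu/t_0$.

Suppose that $\mu$ is concentrated on a countable set. Then $\pi$ is concentrated on triples with only countably many pairs $(q_a,q_b)$. Each pair spans a line, since $q_a\ne q_b$, and this line meets the strictly convex surface $\Sigma_1^*$ in at most two points. As $p_1$ is one-to-one, $f\,dx$ is concentrated on a countable set, which is impossible. The last assertion follows because finitely supported measures are dense.
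\end{proof}

Thus discrete targets, from which the construction in \cite{GHM} starts, are never reached by one interface.

\section{Surfaces refracting two waves}\label{sec:surfaces}

We assume (C1) in this section and the next. The letter $C$ denotes constants depending only on the norms and on $c_0$, and $A\approx B$ means $C^{-1}B\le A\le CB$. Fix $x_0\in\Omega_1$, and use orthogonal coordinates $(y,z)\in\R^{n-1}\times\R$ in which $x_0$ lies on the positive $z$-axis.

Let $\mathcal F$ be the class of functions $F$ on $\R^n$ such that for all $X,X'$
\begin{equation}\label{eq:class}
F(X)-F(X')=\nu\cdot(X-X')\quad\text{for some }\nu\in\conv\mathcal N .
\end{equation}

\begin{lemma}\label{lm:graphs}
Let $F\in\mathcal F$, $S=\{F=0\}$ and $e\in\mathcal E$.
\begin{enumerate}
\item[(a)] $F$ is $C$-Lipschitz, and $F(X+te)-F(X)\approx t$ for $t>0$. Hence the line $X+\R e$ meets $S$ in exactly one point $\pi_S(X,e)=X+te$. Here $t$ has the sign of $-F(X)$, and $|t|\approx|F(X)|$.
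\item[(b)] $\pi_S(X,e)$ is $C$-Lipschitz in $X$. It is jointly continuous in $X$, $e$ and $F$, with uniform convergence for $F$.
\item[(c)] $S$ is the graph of a $C$-Lipschitz function of $y\in\R^{n-1}$, and $F>0$ above $S$. Where this function is differentiable, the upward normal $\nu$ satisfies $e\cdot\nu>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:class} and (C1). If $F(X+te)=0=F'(X'+t'e')$, then
\[
c_0|t-t'|\le|F'(X'+te')|\le\|F-F'\|_\infty+C\bigl(|X-X'|+|t|\,|e-e'|\bigr),
\]
which gives (b). Taking $e=x_0$ shows that $S$ is a Lipschitz graph. For $X\in S$, $e\in\mathcal E$ and $t>0$, the point $X+te$ lies above $S$ at distance at least $t/C$ from it. This proves the last claim.
\end{proof}

Fix $0<R_1<R_2$ and put $X_i=R_ix_0$. Our faces will be $S_i=\{F_i=0\}$, with $F_i\in\mathcal F$ and $F_i(X_i)=0$. We write them as graphs $z=u(y)$ and $z=v(y)$. Since $F_1(0)\approx-R_1$ in the sense that $-F_1(0)\approx R_1$, the ray from the origin with direction $x\in\Omega_1$ meets $S_1$ at a point $X(x)$ with $|X(x)|\approx R_1$. For $q\in Q_j$ put
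\[
Y_j(x,q)=\pi_{S_2}\bigl(X(x),m_j(q)\bigr).
\]
By Lemma \ref{lm:graphs} there is $R$, independent of $F_1$ and $F_2$, such that $X_2$ and all the points $X(x)$, $Y_j(x,q)$ lie in the open ball $B_R$ centered at the origin. Let $S_i^R$ be the part of $S_i$ with $|y|\le R$. There is $L\ge R$, also independent of $F_1$ and $F_2$, with $S_1^R\cup S_2^R\subset B_L$.

We represent the source by the convex wave
\[
U(X)=\max_{p\in P_1}p\cdot X .
\]
It satisfies $U\le N_1$, with equality on the cone over $\Omega_1$. The next lemma is the key step.

\begin{lemma}\label{lm:transfer}
\leavevmode
\begin{enumerate}
\item[(a)] Assume {\rm(C2)}. Let $W_a$ be a convex wave with momenta in $Q_a$, and let $K\subset\{W_a=U\}$ be compact. Then the $Q_b$-envelope of $U$ on $K$ equals $U$ on $K$.
\item[(b)] Let $W_b$ and $V_a$ be convex waves with momenta in $Q_b$ and $P_a$. Assume either that {\rm(C3)} holds and $V_b=V_a+\text{const}$, or that {\rm(C4)} holds and $V_b$ is a concave wave with momenta in $P_b$. Let $K\subset\{W_b=V_b\}$ be compact. Then the $Q_a$-envelope of $V_a$ on $K$ equals $V_a$ on $K$.
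\end{enumerate}
\end{lemma}

\begin{proof}
We verify \eqref{eq:support} at an arbitrary $X\in K$.

(a) Let $p$ and $q$ be active at $X$ for $U$ and $W_a$. By (C2), $q_b=(1-\theta)p+\theta q\in Q_b$ for some $\theta\in[0,1]$. The function $(1-\theta)U+\theta W_a$ is convex, has subgradient $q_b$ at $X$, and equals $U$ on $K$.

(b) Let $p$, $p'$ and $q$ be active at $X$ for $V_a$, $V_b$ and $W_b$, taking $p'=p$ in the first case. There is $\theta\ge0$, with $\theta\le1$ in the first case, such that $q_a=p+\theta(q-p')\in Q_a$. Consider
\[
V_a+\theta\,(W_b-V_b).
\]
In the first case this is $(1-\theta)V_a+\theta W_b$ plus a constant. In the second it is a sum of three convex functions. In both cases it is convex, has subgradient $q_a$ at $X$, and equals $V_a$ on $K$.
\end{proof}

To refract at the exit face, we must know that the rays almost surely miss its creases. The reason is the same as for the absolute continuity of displacement interpolants \cite{Mc}.

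\begin{lemma}\label{lm:null}
Let $W$ be a convex wave with momenta in $Q_j$. Let $E\subset S_1\cap\{F_2<0\}$ be a Borel set at each point $X$ of which $W$ has a unique active momentum $q(X)$. Put $Y(X)=\pi_{S_2}(X,m_j(q(X)))$. If $A\subset S_2$ and $\mathcal H^{n-1}(A)=0$, then $\mathcal H^{n-1}(Y^{-1}(A))=0$.
\end{lemma}

\begin{proof}
Take finite sets $Q^k\subset Q_j$ increasing to a dense subset. Let $W^k$ be the wave obtained by restricting the maximum that defines $W$ to $Q^k$. Split $E$ into Borel sets $E_q$, $q\in Q^k$, so that $q$ is active for $W^k$ on $E_q$. On $E_q$ define $Y^k(X)=\pi_{S_2}(X,m_j(q))$.

The map $Y^k$ is one-to-one on $E$. Indeed, $Y^k(X)=X+t\,m_j(q)$ with $t>0$, because $F_2(X)<0$. By Lemma \ref{lm:waves}(b), two rays arriving at the same point have the same direction. They then start at the same point of $S_1$, by Lemma \ref{lm:graphs}(a). On $Y^k(E_q)$ the inverse of $Y^k$ is $\pi_{S_1}(\cdot,m_j(q))$, which is $C$-Lipschitz. So for every relatively open $O\subset S_2$,
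\[
\mathcal H^{n-1}\bigl((Y^k)^{-1}(O)\bigr)\le C\sum_{q\in Q^k}\mathcal H^{n-1}\bigl(O\cap Y^k(E_q)\bigr)\le C\,\mathcal H^{n-1}(O).
\]
Any limit of momenta active for $W^k$ at $X$ is active for $W$ at $X$. Hence $Y^k\to Y$ pointwise on $E$, and Fatou's lemma gives $\mathcal H^{n-1}(Y^{-1}(O))\le C\,\mathcal H^{n-1}(O)$. Now take $O\supset A$ of arbitrarily small measure.
\end{proof}

\begin{definition}\label{def:lens}
A pair of Lipschitz graphs $(S_1,S_2)$, with medium $II$ above $S_1$ and below $S_2$, is a \emph{lens} if the following holds for almost every $x\in\Omega_1$ and for $j=a,b$. The ray from the origin with direction $x$ meets $S_1$ at a point of differentiability, where it is refracted by \eqref{eq:snell} into a momentum $q_j(x)\in Q_j$. It then meets $S_2$ at a point of differentiability, where it is refracted into a momentum $p_j(x)\in P_j$. The resulting infinite broken line has no other point on $S_1\cup S_2$.
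\end{definition}

Let $W_j$ be convex waves with momenta in $Q_j$, and let $V_j$ be convex or concave waves with momenta in $P_j$. Define $Z_j\subset\Omega_1\times Q_j\times P_j$ as the set of $(x,q,p)$ such that
\begin{equation}\label{eq:Z}
q\text{ is active for }W_j\text{ at }X(x),\qquad p\text{ is active for }V_j\text{ at }Y_j(x,q).
\end{equation}
This set is compact, and its projection to the first factor is all of $\Omega_1$.

\begin{lemma}\label{lm:tracing}
Suppose that for $j=a,b$
\begin{equation}\label{eq:match}
W_j=U\ \text{ on }S_1^R,\qquad W_j-V_j\ \text{ is constant on }S_2^R,
\end{equation}
and that
\begin{equation}\label{eq:order}
F_2(X(x))<0\qquad\text{for all }x\in\Omega_1 .
\end{equation}
Then $(S_1,S_2)$ is a lens. For almost every $x$, the only point of $Z_j$ with first coordinate $x$ is $(x,q_j(x),p_j(x))$.
\end{lemma}

\begin{proof}
The map $X\mapsto X/N_1(X)$ is Lipschitz on $X(\Omega_1)$. So $X(x)$ avoids any given null subset of $S_1$ for almost every $x$.

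Let $X=X(x)$ be a point of differentiability of $S_1$, and let $q$ be active for $W_j$ at $X$. For $Z\in S_1^R$ we have
\[
N_1(Z)-N_1(X)\ge U(Z)-U(X)=W_j(Z)-W_j(X)\ge q\cdot(Z-X).
\]
Thus $N_1(Z)-q\cdot Z$ has a local minimum on $S_1$ at $X$, and $q-p_1(x)$ is normal to $S_1$. By Lemma \ref{lm:graphs}(c), both $x$ and $m_j(q)$ have positive product with the upward normal. So $q$ is the momentum given by \eqref{eq:snell}, and in particular it is unique.

By \eqref{eq:order}, the refracted ray reaches $S_2$ in the forward direction, at $Y=Y_j(x,q)=(y,v(y))$ with $|y|<R$. The functions $v$ and $w(\tilde y)=W_j(\tilde y,v(\tilde y))$ are Lipschitz. By Rademacher's theorem and Lemma \ref{lm:null}, both are differentiable at $y$ for almost every $x$. By Lemma \ref{lm:waves}(b), $q$ is active at $Y$, so
\[
\tilde y\mapsto w(\tilde y)-q\cdot(\tilde y,v(\tilde y))
\]
has a minimum at $y$. If $p$ is active for $V_j$ at $Y$, then by \eqref{eq:match} the same function with $p$ in place of $q$ has a local minimum or maximum at $y$. Subtracting the two vanishing gradients shows that $p-q$ is normal to $S_2$. Using Lemma \ref{lm:graphs}(c) again, $p$ is the momentum given by \eqref{eq:snell}.

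Finally, all three pieces of the broken line have directions in $\mathcal E$. Hence $F_1$ and $F_2$ increase strictly along it, and each vanishes only once.
\end{proof}

\section{The refractor problem for two modes}\label{sec:problem}

Let $f_a,f_b\in L^1(\Omega_1)$ and $t_j\in C(\Omega_1\times Q_j\times P_j)$ be nonnegative. We identify $\Omega_j$ with $P_j$ through $\nabla N_{3j}$. The \emph{refractor measures} of a lens are
\begin{equation}\label{eq:measure}
\mathcal M_j(E)=\int_{\{x:\,p_j(x)\in E\}}t_j\bigl(x,q_j(x),p_j(x)\bigr)\,f_j(x)\,dx,\qquad E\subset P_j\text{ Borel}.
\end{equation}
In the model without losses, $t_j\equiv1$ and $f_j$ is the intensity that goes into mode $j$. In general $t_j$ accounts for the division of the energy between the modes and for the light lost by reflection. The normals of both faces are determined by the jumps of the momentum, so $t_j$ may depend on them, as it does in Fresnel's formulas. Since the losses depend on the lens, a pattern can be prescribed only up to the total transmitted energy. We consider two problems.

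\medskip
\noindent{\bf Case 1.} Conditions (C1), (C2), (C3) hold, and $\mu$ is a Borel probability measure on $P_3$. We seek a lens with
\begin{equation}\label{eq:total}
\mathcal M_a+\mathcal M_b=\lambda\mu,\qquad\lambda=\mathcal M_a(P_3)+\mathcal M_b(P_3).
\end{equation}

\noindent{\bf Case 2.} Conditions (C1), (C2), (C4) hold, and $\mu_j$ are Borel probability measures on $P_j$. We seek a lens with
\begin{equation}\label{eq:separate}
\mathcal M_j=\lambda_j\mu_j,\qquad\lambda_j=\mathcal M_j(P_j),\qquad j=a,b .
\end{equation}

If $t_j>0$ and $\int f_j>0$, these factors are positive. Without losses, $\lambda=\int(f_a+f_b)$ and $\lambda_j=\int f_j$.

We use the Kakutani--Fan--Glicksberg theorem \cite{Fa,Gl}: a set-valued map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point if its graph is closed and its values are nonempty and convex.

\begin{proposition}\label{prop:fixed}
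In each case there are $F_1,F_2\in\mathcal F$ with $F_i(X_i)=0$, and waves $W_j,V_j$ satisfying \eqref{eq:match}, with the following property. If \eqref{eq:order} holds, then $(S_1,S_2)$ is a lens satisfying \eqref{eq:total} in Case 1 and \eqref{eq:separate} in Case 2. In Case 1, $V_a-V_b$ is constant.
\end{proposition}

\begin{proof}
For a compact set $Q$, let $\mathcal L(Q)$ be the set of $2L$-Lipschitz functions on $Q$ that vanish at a fixed point of $Q$. It is convex and compact in $C(Q)$. Put $\mathcal B=\mathcal L(P_3)$ in Case 1 and $\mathcal B=\mathcal L(P_a)\times\mathcal L(P_b)$ in Case 2.

\emph{Step 1: the faces.} Let $\alpha\in\mathcal L(Q_a)$ and $\beta\in\mathcal B$. Define
\[
W_a(X)=\max_{q\in Q_a}\bigl(q\cdot X-\alpha(q)\bigr)+k_1,\qquad F_1=\sigma_1(W_a-U),
\]
with the constant $k_1$ chosen so that $F_1(X_1)=0$. By Lemma \ref{lm:waves}(a), $F_1\in\mathcal F$. Let $W_b$ be the $Q_b$-envelope of $U$ on $S_1^R$. By Lemma \ref{lm:transfer}(a),
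\begin{equation}\label{eq:first}
W_a=W_b=U\quad\text{on }S_1^R .
\end{equation}
In Case 1 put
\[
V_a(X)=\max_{p\in P_3}\bigl(p\cdot X-\beta(p)\bigr),\qquad V_b=V_a+k_2 .
\]
In Case 2, where $\beta=(\beta_a,\beta_b)$, put
\[
V_a(X)=\max_{p\in P_a}\bigl(p\cdot X-\beta_a(p)\bigr),\qquad V_b(X)=\min_{p\in P_b}\bigl(p\cdot X+\beta_b(p)\bigr)+k_2 .
\]
Let $F_2=\sigma_2(V_b-W_b)\in\mathcal F$, with $k_2$ chosen so that $F_2(X_2)=0$. Finally, define
\[
\alpha^+(q)=\max_{X\in S_2^R}\bigl(q\cdot X-V_a(X)\bigr)+k_3,\qquad q\in Q_a .
\]
This function is $L$-Lipschitz, and we choose $k_3$ so that $\alpha^+\in\mathcal L(Q_a)$.

By Lemma \ref{lm:graphs}(b) and \eqref{eq:envelope}, the functions $u$, $W_b$, $v$, $\alpha^+$, $X(\cdot)$ and $Y_j(\cdot,\cdot)$ depend continuously on $(\alpha,\beta)$ in the uniform norm. For $u$ and $v$ we only need this on $|y|\le R$.

\emph{Step 2: the fixed point.} Let $\Pi_j$ be the set of nonnegative Borel measures on $\Omega_1\times Q_j\times P_j$ with first marginal $f_j\,dx$. It is convex and weakly compact. For $\gamma_j\in\Pi_j$ let $\eta_j$ be the third marginal of $t_j\gamma_j$. The excess of energy is the signed measure of total mass zero
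\[
\zeta=\eta-\eta(P_3)\,\mu,\qquad\eta=\eta_a+\eta_b,
\]
in Case 1, and the pair $\zeta_j=\eta_j-\eta_j(P_j)\,\mu_j$ in Case 2. It depends continuously on $(\gamma_a,\gamma_b)$.

To a point $(\alpha,\beta,\gamma_a,\gamma_b)$ of $\mathcal L(Q_a)\times\mathcal B\times\Pi_a\times\Pi_b$ we assign the set of all $(\alpha^+,\beta',\gamma_a',\gamma_b')$ in this product such that
\begin{enumerate}
\item[(i)] $\beta'$ maximizes $\int\beta'\,d\zeta$ over $\mathcal B$ in Case 1, and each $\beta_j'$ maximizes $\int\beta_j'\,d\zeta_j$ over $\mathcal L(P_j)$ in Case 2;
\item[(ii)] $\gamma_j'$ is concentrated on the set $Z_j$ defined by \eqref{eq:Z} for the objects of Step 1.
\end{enumerate}
These sets are convex. They are nonempty because $\mathcal B$ is compact and the projection of the compact set $Z_j$ onto $\Omega_1$ has a Borel section.

The graph is closed. For $\alpha^+$ and for (i) this follows from continuity. For (ii), let $D_j(\alpha,\beta;x,q,p)\ge0$ be the sum of the amounts by which $q$ and $p$ fail to attain the two extrema in \eqref{eq:Z}. This is a continuous function on a compact set, and (ii) says that $\int D_j\,d\gamma_j'=0$. That condition passes to limits. So there is a fixed point, which we denote by $(\alpha,\beta,\gamma_a,\gamma_b)$.

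Since $\alpha=\alpha^+$, the wave $W_a$ differs by a constant from the $Q_a$-envelope of $V_a$ on $S_2^R$. By Lemma \ref{lm:transfer}(b), $W_a-V_a$ is constant on $S_2^R$. Also $W_b=V_b$ on $S_2$. Together with \eqref{eq:first}, this proves \eqref{eq:match}.

\emph{Step 3: the excess vanishes.} In Case 1 put $s=1$ and $P=P_3$. In Case 2 fix $j$, drop it from the notation, and put $s=1$ if $j=a$ and $s=-1$ if $j=b$. Define
\[
\Phi(X)=\max_{p\in P}\bigl(s\,p\cdot X-\beta(p)\bigr),\qquad
\tilde\beta(p)=\max_{|X|\le R}\bigl(s\,p\cdot X-\Phi(X)\bigr).
\]
Then $\tilde\beta$ is $R$-Lipschitz and $\tilde\beta\le\beta$. Equality holds at each $p$ that attains the maximum defining $\Phi(X)$ for some $X\in B_R$. By (ii), $\eta$ is concentrated on such $p$. Therefore
\[
\int(\beta-\tilde\beta)\,d\zeta=-\eta(P)\int(\beta-\tilde\beta)\,d\mu\le0 .
\]
Let $\phi$ be any $L$-Lipschitz function on $P$. Up to additive constants, which $\zeta$ does not see, $\tilde\beta\pm\phi\in\mathcal L(P)$. Hence by (i)
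\[
\int\tilde\beta\,d\zeta\pm\int\phi\,d\zeta\le\int\beta\,d\zeta\le\int\tilde\beta\,d\zeta .
\]
Thus $\int\phi\,d\zeta=0$ for all such $\phi$, and $\zeta=0$.

If \eqref{eq:order} holds, Lemma \ref{lm:tracing} shows that $(S_1,S_2)$ is a lens and that $\gamma_j$ is the image of $f_j\,dx$ under $x\mapsto(x,q_j(x),p_j(x))$. Then $\eta_j=\mathcal M_j$, and the vanishing of the excess is \eqref{eq:total} or \eqref{eq:separate}.
\end{proof}

It remains to show that the faces are in the right order. For nested media this holds however close $X_1$ and $X_2$ are.

\begin{theorem}\label{thm:total}
Suppose that the media are nested and {\rm(C1)} holds. Then for every Borel probability measure $\mu$ on $\Omega_3$, every $x_0\in\Omega_1$ and all $0<R_1<R_2$, there is a lens with $R_1x_0\in S_1$ and $R_2x_0\in S_2$ such that
\[
\mathcal M_a+\mathcal M_b=\lambda\mu,
\]
where $\lambda$ is the total transmitted energy. The length of each ray inside the lens lies between $(R_2-R_1)/C_1$ and $C_1(R_2-R_1)$, where $C_1$ depends only on the norms, $c_0$ and $\mathcal K$.
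\end{theorem}

\begin{proof}
By Lemma \ref{lm:nested} we are in Case 1, and we take the objects of Proposition \ref{prop:fixed}. Let $\{j,k\}=\{a,b\}$ be such that $N_{2j}^*<N_{2k}^*$ on $\mathcal K$. By \eqref{eq:dual} and compactness there is $\delta>0$ with
\[
m_j(q)\cdot q'\le N_{2j}^*(q')\le1-\delta\qquad\text{for }q\in Q_j,\ q'\in Q_k .
\]
Put $G=W_j-W_k$. By \eqref{eq:match}, and since $V_a-V_b$ is constant, $G=0$ on $S_1^R$ and $G$ equals a constant $g$ on $S_2^R$.

Suppose that $F_2(X(x))<0$, and let $q$ be active for $W_j$ at $X(x)$. Then $Y_j(x,q)=X(x)+t\,m_j(q)$ with $t\approx|F_2(X(x))|$. Along this segment $W_j$ increases by $t$, by Lemma \ref{lm:waves}(b). By Lemma \ref{lm:waves}(a), $W_k$ changes by an amount between $-Ct$ and $(1-\delta)t$. Hence
\begin{equation}\label{eq:gap}
\delta t\le g\le Ct .
\end{equation}
This applies to $x=x_0$, for which $-F_2(X_1)\approx R_2-R_1$. So $g$ is positive and comparable to $R_2-R_1$.

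Since $g\ne0$, the sets $S_1^R$ and $S_2^R$ are disjoint. As $u(0)<v(0)$, we get $u<v$ on $|y|\le R$, which gives \eqref{eq:order}. Proposition \ref{prop:fixed} now yields the lens. Moreover \eqref{eq:gap} holds for every $x\in\Omega_1$, so $|F_2(X(x))|$ is comparable to $R_2-R_1$. By Lemma \ref{lm:graphs}(a), so is the length inside the lens of the rays of both modes.
\end{proof}

\begin{theorem}\label{thm:separate}
Suppose that {\rm(C1)}, {\rm(C2)} and {\rm(C4)} hold, and let $d$ be the diameter of $\{\nu/|\nu|:\nu\in\mathcal N\}$. There is $C_2$, depending only on the norms and $c_0$, with the following property. Let $x_0\in\Omega_1$, $R_1>0$ and
\begin{equation}\label{eq:thick}
R_2-R_1>C_2\,d\,R_1\diam\Omega_1 .
\end{equation}
Then for any two Borel probability measures $\mu_a$ on $\Omega_a$ and $\mu_b$ on $\Omega_b$ there is a lens with $R_1x_0\in S_1$ and $R_2x_0\in S_2$ such that
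\[
\mathcal M_a=\lambda_a\mu_a,\qquad\mathcal M_b=\lambda_b\mu_b,
\]
where $\lambda_j$ is the energy transmitted in mode $j$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:fixed} it suffices to prove \eqref{eq:order}. To a vector $\nu=(\hat\nu,\nu_n)\in\conv\mathcal N$ associate the slope $-\hat\nu/\nu_n$. Since $\nu_n\ge1/C$, the slopes of the vectors of $\mathcal N$ form a set of diameter at most $Cd$. The slopes of $\conv\mathcal N$ lie in the convex hull of this set. By \eqref{eq:class}, each of $u(y)-u(0)$ and $v(y)-v(0)$ is the product of $y$ with such a slope. Therefore
\[
v(y)-u(y)\ge(R_2-R_1)|x_0|-Cd\,|y| .
\]
If $X(x)=(y,u(y))$, then $|y|\le CR_1|x-x_0|$. So \eqref{eq:thick} with $C_2$ large gives $v(y)>u(y)$.
\end{proof}

\section{Propagation of light in crystals}\label{sec:crystals}

Let $n=3$. Consider a crystal with permeability $Id$ and permittivity
\[
\epsilon=\operatorname{diag}(\tau_1,\tau_2,\tau_3),\qquad 0<\tau_1\le\tau_2\le\tau_3,\quad\tau_1<\tau_3 .
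\]
Its extreme refractive indices are $n_-=\sqrt{\tau_1}$ and $n_+=\sqrt{\tau_3}$. For a plane wave with momentum $q$, Maxwell's equations read
\[
q\times E=H,\qquad q\times H=-\epsilon E .
\]
They have a nonzero solution exactly when $1$ is a singular value of the linear map $M(q):\xi\mapsto q\times\epsilon^{-1/2}\xi$. For $q\neq0$ the two nonzero singular values $h_-(q)\le h_+(q)$ are such that $h_\pm(q)^2/|q|^2$ are the extreme values of $w\cdot\epsilon^{-1}w$ over unit vectors $w\perp q$. In particular
\begin{equation}\label{eq:indices}
|q|/n_+\le h_-(q)\le h_+(q)\le|q|/n_- .
\end{equation}
The Fresnel surface is the zero set of the quartic polynomial $(1-h_+^2)(1-h_-^2)$; compare \cite[Section 6]{GHM}. Its inner sheet is $\{h_+=1\}$ and its outer sheet is $\{h_-=1\}$.

The function $h_+(q)=\|M(q)\|$ is a norm, which we call $N_+^*$. The outer sheet need not be convex, so we let $N_-^*$ be the norm whose unit ball is its convex hull. These are the two dual norms that we associate with the crystal. Define the open cone
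\[
\Gamma=\text{interior of }\{q:N_-^*(q)=h_-(q)<h_+(q)\}.
\]
On $\Gamma$ the singular values are simple, so both norms are analytic there and describe the true sheets. For a uniaxial crystal the sheets are ellipsoids, and $\Gamma$ is the complement of the optic axis. For a biaxial crystal it is classical that $\Gamma$ omits only the cones over Hamilton's four discs of conical refraction, around the optic axes; see \cite[Section 15.3]{BW}. This last description is not needed in the proofs.

\begin{lemma}\label{lm:crystal}
\leavevmode
\begin{enumerate}
\item[(a)] The principal direction $e_2$ belongs to $\Gamma$.
\item[(b)] For $q\in\Gamma$, the angle between $q$ and $\nabla N_\pm^*(q)$ is at most
\[
\chi=\arccos\frac{2n_-n_+}{n_-^2+n_+^2}.
\]
\item[(c)] Each of the maps $\nabla N_\pm^*$ is one-to-one on $\Gamma\cap\{N_\pm^*=1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $h_-(e_2)=1/n_+<1/n_-=h_+(e_2)$, so the outer sheet is analytic near $q_*=n_+e_2$. By \eqref{eq:indices} it lies in the closed ball of radius $n_+$. Its principal curvatures at $q_*$ are therefore at least $1/n_+$, and a small piece around $q_*$ is convex. The rest of the sheet stays at positive distance from the tangent plane at $q_*$. So the tangent planes at points close to $q_*$ support the whole sheet, and $N_-^*=h_-$ near $q_*$.

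(b) Take $q$ on the sheet in question, and normalize the wave by $|H|=|\epsilon^{1/2}E|=1$. Differentiating the simple singular value $H\cdot(q\times E)$ gives $\nabla N_\pm^*(q)=E\times H$. Maxwell's equations give $q=\epsilon E\times H$. Since $H$ is orthogonal to $E$ and to $\epsilon E$, the angle in question is the angle between $E$ and $\epsilon E$. It is at most $\chi$ by Kantorovich's inequality.

(c) If two points have the same gradient, the segment joining them lies in $\{N_\pm^*=1\}$. Near its end points it then lies in the Fresnel surface. A bounded algebraic surface contains no segment.
\end{proof}

The two norms account for all the transmitted rays. Indeed, suppose that the line $p+\R\nu$ leaves each sheet transversally at a point of $\Gamma$, as in \eqref{eq:snell}. It must have entered each sheet earlier. These are all four zeros of the quartic on the line, counted with multiplicity, and the points of entry correspond to waves running toward the face. By Lemma \ref{lm:crystal}(c), Theorem \ref{thm:one} applies to any compact parts $Q_a,Q_b\subset\Gamma$ of the two sheets, with $\Theta_j=m_j$.

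\subsection{Wide beams}

\begin{corollary}\label{cor:wide}
Let media $I$ and $III$ be isotropic, and let their indices be $\underline n$ and $\overline n$, in either order. Let $\Lambda$ be a closed circular cone of half angle $\varphi$ with $\Lambda\setminus\{0\}\subset\Gamma$. Suppose that $2\varphi+\chi<\pi/2$ and
\begin{equation}\label{eq:angles}
\cos(2\varphi+\chi)>\max\{\underline n/n_-,\ n_+/\overline n\}.
\end{equation}
Then Theorem \ref{thm:total} applies to all compact sets of directions $\Omega_1,\Omega_3\subset\Lambda$. Moreover, each direction interior to $\Lambda$ has a neighborhood such that Theorem \ref{thm:separate} applies to every compact $\Omega_1\subset\Lambda$ and all compact targets in that neighborhood.
\end{corollary}

\begin{proof}
Let $\mathcal K$ be the convex hull of $\Lambda\cap\{\underline n/2\le|q|\le2\overline n\}$, so that $\mathcal K\subset\Gamma$. By \eqref{eq:indices} and \eqref{eq:angles},
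\[
|q|/\overline n<N_-^*(q)<N_+^*(q)<|q|/\underline n\qquad\text{on }\mathcal K .
\]
So the media are nested, with $b$ the mode adjacent to medium $I$ in this chain. By Lemma \ref{lm:crystal}(b), the angle between any $e\in\mathcal E$ and any $q\in\Lambda$ is at most $2\varphi+\chi$. Take $\sigma_1=\sigma_2=1$ if medium $I$ has index $\underline n$, and $\sigma_1=\sigma_2=-1$ otherwise. Then for $\nu\in\mathcal N$
\[
\frac{e}{|e|}\cdot\nu\ge\min\bigl\{n_-\cos(2\varphi+\chi)-\underline n,\ \overline n\cos(2\varphi+\chi)-n_+\bigr\}>0,
\]
which is (C1). The last assertion follows from Lemma \ref{lm:nested}, applied with $\Omega_1,\Omega_3$ consisting of all directions in $\Lambda$.
\end{proof}

For example, take air and a glass of index $2$ as the outer media, and the axis of $\Lambda$ perpendicular to the optic axis. For calcite, with $n_-=1.486$ and $n_+=1.658$, condition \eqref{eq:angles} holds with $\varphi=13^\circ$. For quartz, with $n_-=1.544$ and $n_+=1.553$, it holds with $\varphi=19^\circ$. If the glass is medium $I$, it can be bounded by a sphere centered at the source, which deflects no ray. The device is then a cemented doublet in air.

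\subsection{Narrow beams}
For narrow beams the media need not be nested. We return to general norms in $\R^n$. Suppose that the five dual norms are $C^1$ near a unit vector $w$. Let $n_1,n_{2j},n_{3j}$ be the indices along $w$, that is, the values of $1/N^*(w)$. Assuming that the denominators do not vanish, put
\[
\theta_1=\frac{n_{2b}-n_1}{n_{2a}-n_1},\qquad\theta_2=\frac{n_{3a}-n_{2a}}{n_{3b}-n_{2b}} .
\]

\begin{corollary}\label{cor:narrow}
If $0<\theta_1<1$, $\theta_2>0$ and $\theta_1\theta_2<1$, then Theorem \ref{thm:separate} applies whenever $P_1,P_a,P_b$ are close enough to the half line $\R_+w$. The number $d$ in \eqref{eq:thick} can be taken to tend to zero as these sets approach the half line.
\end{corollary}

\begin{proof}
For a dual sphere $\Sigma^*$ let $\Sigma^*(s)$ be the set of its points with $q\cdot w>0$ and distance at most $s$ from $\R w$. As $s\to0$ these sets shrink to a point. Fix $\delta>0$ so small that $\delta<\min\{\theta_1,1-\theta_1,\theta_2\}$,
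\[
\delta+(\theta_2+\delta)(\theta_1+3\delta)\le1,
\]
and $\delta|n_{2a}-n_1|<n_{2b}$, $\delta|n_{3b}-n_{2b}|<n_{2a}$. For small $r$ take
\[
Q_a=\Sigma_{2a}^*(r),\quad Q_b=\Sigma_{2b}^*((\theta_1+2\delta)r),\quad P_1\subset\Sigma_1^*(\delta r),\quad P_j\subset\Sigma_{3j}^*(\delta r).
\]
Let $p\in P_1$ and $q\in Q_a$. The function $\theta\mapsto N_{2b}^*(p+\theta(q-p))-1$ has opposite signs at $\theta_1\pm\delta$ when $r=0$, hence also for small $r$. At a zero between these values, the point $p+\theta(q-p)$ has positive product with $w$ and distance at most $\delta r+(\theta_1+\delta)r$ from the axis. This is (C2).

In the same way, for $p\in P_a$, $p'\in P_b$ and $q\in Q_b$, the point $p+\theta(q-p')$ lies on $\Sigma_{2a}^*$ for some $\theta$ with $|\theta-\theta_2|<\delta$. It has positive product with $w$, and its distance from the axis is at most $\delta r+(\theta_2+\delta)(\theta_1+3\delta)r\le r$. This is (C4).

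Let $\sigma_1,\sigma_2$ be the signs of $n_{2a}-n_1$ and $n_{3b}-n_{2b}$. As $r\to0$, the vectors of $\mathcal N$ tend to positive multiples of $w$, and $d=O(r)$. The ray directions tend to the vectors $\nabla N^*(w)$, which satisfy $\nabla N^*(w)\cdot w>0$. So (C1) holds, with $c_0$ independent of small $r$.
\end{proof}

Since $R_1\diam\Omega_1$ bounds the width of the beam up to a constant, \eqref{eq:thick} here allows a thickness that is only a small fraction of that width.

\begin{remark}\label{rmk:examples}
\emph{Arbitrary crystals.} Take $w=e_2$, which lies in $\Gamma$ by Lemma \ref{lm:crystal}(a), and isotropic outer media with $n_3<n_1<n_-$. With $n_{2a}=n_+$ and $n_{2b}=n_-$ we have $0<\theta_1<1$, $\theta_2>0$ and
\[
\theta_1\theta_2=\Bigl(1+\frac{n_1-n_3}{n_+-n_1}\Bigr)\Big/\Bigl(1+\frac{n_1-n_3}{n_--n_1}\Bigr)<1 .
\]
So every birefringent crystal with $n_->1$ can send two independent narrow patterns into air. Taking $\mu_a=\mu_b$ also solves \eqref{eq:total}.

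\emph{Two colors.} Let $a$ and $b$ be two colors, and let all media be isotropic. Dividing the three indices of one color by the same number does not affect \eqref{eq:snell}, so we may normalize $n_1=1$ for both. Take a source in a crown glass with indices $1.522$ for $a$ and $1.514$ for $b$, a flint lens with indices $1.632$ and $1.615$, and air. Then $\theta_1$, $\theta_2$ and $\theta_1\theta_2$ are approximately $0.92$, $1.02$ and $0.94$. Hence such a doublet produces any two narrow patterns, and in particular exactly the same pattern in both colors.
\end{remark}

\section{Relation with optimal mass transport}\label{sec:ot}

For one mode, the refractor problem is an optimal transport problem with a fixed cost \cite[Section 7]{GHM}. Part of this structure survives. In Theorem \ref{thm:total}, each ray of either mode leaves $S_2$ with a momentum that is a subgradient of the same convex function $V_a$. So the two polarizations are recombined into one wave. The plan that pairs exit points with exit momenta, weighted by transmitted energy, is then optimal for the quadratic cost. In Theorem \ref{thm:separate} the corresponding plan minimizes the quadratic cost for mode $a$ and maximizes it for mode $b$. In both theorems the first marginal lives on the unknown face $S_2$ and depends on the whole lens. This is why we obtain the lens as an equilibrium, and why the uniqueness theorems of optimal transport do not apply to it.

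\begin{thebibliography}{GHM}

\bibitem[AM]{AM} M. T. Al Masri, S. Najjar, A. Sabra, M. Said and M. Sattouf, \emph{Functional ordinary differential equations and the design of dichromatic lenses}, arXiv:2608.00753.

\bibitem[AD]{AD} K. J. Arrow and G. Debreu, \emph{Existence of an equilibrium for a competitive economy}, Econometrica \textbf{22} (1954), 265--290.

\bibitem[Be]{Be} P. Ben\'{\i}tez, J. C. Mi\~nano et al., \emph{Simultaneous multiple surface optical design method in three dimensions}, Opt. Eng. \textbf{43} (2004), 1489--1502.

\bibitem[BW]{BW} M. Born and E. Wolf, \emph{Principles of Optics}, 7th ed., Cambridge University Press, 1999.

\bibitem[CH]{CH} L. A. Caffarelli and Q. Huang, \emph{Reflector problem in $\R^n$ endowed with non-Euclidean norm}, Arch. Ration. Mech. Anal. \textbf{193} (2009), 445--473.

\bibitem[DTL]{DTL} A. J. Danner, T. Tyc and U. Leonhardt, \emph{Controlling birefringence in dielectrics}, Nature Photonics \textbf{5} (2011), 357--359.

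\bibitem[Fa]{Fa} K. Fan, \emph{Fixed-point and minimax theorems in locally convex topological linear spaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{38} (1952), 121--126.

\bibitem[FM]{FM} A. Friedman and B. McLeod, \emph{Optimal design of an optical lens}, Arch. Ration. Mech. Anal. \textbf{99} (1987), 147--164.

\bibitem[Gl]{Gl} I. L. Glicksberg, \emph{A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points}, Proc. Amer. Math. Soc. \textbf{3} (1952), 170--174.

\bibitem[GH09]{GH09} C. E. Guti\'errez and Q. Huang, \emph{The refractor problem in reshaping light beams}, Arch. Ration. Mech. Anal. \textbf{193} (2009), 423--443.

\bibitem[GH14]{GH14} C. E. Guti\'errez and Q. Huang, \emph{The near field refractor}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 655--684.

\bibitem[GHM]{GHM} C. E. Guti\'errez, Q. Huang and H. Mawi, \emph{Refractors in anisotropic media associated with norms}, arXiv:1806.00371.

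\bibitem[GM]{GM} C. E. Guti\'errez and H. Mawi, \emph{The far field refractor with loss of energy}, Nonlinear Anal. \textbf{82} (2013), 12--46.

\bibitem[GS]{GS} C. E. Guti\'errez and A. Sabra, \emph{On the existence of dichromatic single element lenses}, arXiv:1801.07223.

\bibitem[Ho]{Ho} E. Hopf, \emph{Generalized solutions of non-linear equations of first order}, J. Math. Mech. \textbf{14} (1965), 951--973.

\bibitem[Mc]{Mc} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem[MG]{MG} J. C. Mi\~nano and J. C. Gonz\'alez, \emph{New method of design of nonimaging concentrators}, Appl. Opt. \textbf{31} (1992), 3051--3060.

\end{thebibliography}

\end{document}
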